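\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\eps}{\varepsilon}
\newcommand{\R}{\mathbb{R}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\dH}{\,d\mathcal{H}^{N-1}}
\newcommand{\dW}{\mathrm{d}_{W}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\dv}{div}

\begin{document}

\title{A Short Proof of the Second-Order $\Gamma$-Limit for the
Cahn--Hilliard Functional with Dirichlet Data}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Fonseca, Kreutz, and Leoni computed the second-order $\Gamma$-limit of the
Cahn--Hilliard functional when the Dirichlet data keep away from one well and
no interface forms. We derive their theorem, under weaker hypotheses, from two
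integrations by parts and the Sobolev inequality. The proof uses neither the
Euler--Lagrange equation nor an auxiliary one-dimensional minimum problem.
\end{abstract}

\section{Introduction}

Let $\Omega\subset\R^{N}$, $N\geq2$, be a bounded open set, and let
$W:\R\to[0,\infty)$ be a potential that vanishes exactly at two points $a<b$.
The subject of this note is the behavior as $\eps\to0^{+}$ of the
Cahn--Hilliard functional
\begin{equation}
F_{\eps}(u):=\int_{\Omega}\bigl(W(u)+\eps^{2}|\nabla u|^{2}\bigr)\,dx
\label{F}
\end{equation}
on the class of functions
\begin{equation}
u\in H^{1}(\Omega),\qquad \tr u=g_{\eps}\quad\text{on }\partial\Omega.
\label{dirichlet}
\end{equation}
We write $\F_{\eps}$ for the functional on $L^{1}(\Omega)$ that equals
$F_{\eps}$ on this class and $\infty$ elsewhere.

In an asymptotic development by $\Gamma$-convergence, in the sense of
Anzellotti and Baldo \cite{AB}, one repeatedly subtracts the infimum of the
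$\Gamma$-limit, divides by $\eps$, and takes a new $\Gamma$-limit. For
\eqref{F} without boundary conditions, the first-order term goes back to
\cite{MM,M,S,FT}, and the second-order term under a mass constraint is due to
Leoni and Murray \cite{LM}. For Dirichlet data $g_{\eps}\to g$, Owen,
Rubinstein, and Sternberg \cite{ORS} identified the $\Gamma$-limit of
$\F_{\eps}/\eps$ as
\[
\F^{(1)}(u):=C_{W}\operatorname{P}(\{u=a\};\Omega)
+\int_{\partial\Omega}\dW(\tr u,g)\dH
\]
for $u\in BV(\Omega;\{a,b\})$, with $\F^{(1)}:=\infty$ on the rest of
$L^{1}(\Omega)$. Here $\operatorname{P}$ is the perimeter,
\[
\dW(r,s):=2\Bigl|\int_{r}^{s}W^{1/2}(t)\,dt\Bigr|,\qquad C_{W}:=\dW(a,b).
\]

Fonseca, Kreutz, and Leoni \cite{FKL1} found the next term under two
structural assumptions: there is a constant $\alpha_{-}\in(a,b)$ with
\begin{equation}
\alpha_{-}\leq g_{\eps}\leq b\quad\text{on }\partial\Omega
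\quad\text{for all }\eps\in(0,1), \label{g bounds}
\end{equation}
and
\begin{equation}
\text{the constant $b$ is the only minimizer of }\F^{(1)}. \label{unique}
\end{equation}
The functionals to be studied are then
\begin{equation}
\F_{\eps}^{(2)}(u):=\frac{1}{\eps^{2}}\F_{\eps}(u)
-\frac{1}{\eps}\int_{\partial\Omega}\dW(b,g)\dH. \label{F2}
\end{equation}
Their limit involves the solutions $z_{\alpha}$ of
\begin{equation}
z_{\alpha}'=W^{1/2}(z_{\alpha}),\qquad z_{\alpha}(0)=\alpha, \label{cauchy}
\end{equation}
and the mean curvature $\kappa$ of $\partial\Omega$, normalized as in
\eqref{kappa} below. We prove the following form of \cite[Theorem 1.1]{FKL1}.

\begin{theorem}\label{main}
Let $\Omega\subset\R^{N}$ be a bounded open set with $C^{2}$ boundary. Let $W$
satisfy \eqref{W}, let the data satisfy \eqref{g bounds}, \eqref{g gradient},
and \eqref{g rate}, and assume \eqref{unique}. Set
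\begin{equation}
L:=\int_{\partial\Omega}\kappa(y)\int_{0}^{\infty}
2W^{1/2}(z_{g(y)}(s))\,z_{g(y)}'(s)\,s\,ds\dH(y). \label{L}
\end{equation}
Then $\F_{\eps}^{(2)}$ $\Gamma$-converges in $L^{1}(\Omega)$ to the functional
$\F^{(2)}$ given by $\F^{(2)}(b)=L$ and $\F^{(2)}(u)=\infty$ for $u\neq b$.
Moreover, minimizers $u_{\eps}$ of \eqref{F} in the class \eqref{dirichlet}
satisfy
\begin{equation}
F_{\eps}(u_{\eps})=\eps\int_{\partial\Omega}\dW(b,g)\dH+\eps^{2}L+o(\eps^{2}).
\label{minima}
\end{equation}
\end{theorem}

\begin{remark}
The hypotheses of \cite{FKL1} imply ours. There $\Omega$ is connected and of
class $C^{2,d}$. The potential is of class $C^{2,\alpha_{0}}$, has exactly
three critical points, all nondegenerate, and satisfies $W'(s)\to\pm\infty$ as
$s\to\pm\infty$. The data satisfy $|g_{\eps}-g|\leq C\eps^{\gamma}$ with
$\gamma>1$, and \eqref{g gradient} with the larger factor
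$(\eps|\log\eps|)^{1/2}$ in place of $\eps$. Conditions of the form
\eqref{g gradient} and \eqref{g rate} appear in \cite{FKL2} and \cite{CS},
respectively.
\end{remark}

A formula of the type \eqref{L} was obtained for $W(s)=s^{2}$ by Anzellotti,
Baldo, and Orlandi \cite{ABO}. The proof in \cite{FKL1} slices a neighborhood
of $\partial\Omega$ along the normals and analyzes the minimizers of a weighted
one-dimensional functional on each slice. To control the inner endpoints of
the slices, it shows that minimizers of $\F_{\eps}$ are exponentially close to
$b$ in the interior, using the density estimates of Caffarelli and C\'ordoba
\cite{CC} and the barriers of Sternberg and Zumbrun \cite{SZ}. The same scheme
is followed in \cite{FKL2}, where $g$ may take the value $a$, and by Colasanto
and Steinke \cite{CS}, who treat subquadratic wells and simplify the
one-dimensional analysis in that case.

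We work instead with arbitrary competitors $u_{\eps}\to b$ on the whole of
$\Omega$, and show that
\[
\F_{\eps}^{(2)}(u_{\eps})=L+(1+o(1))D_{\eps}(u_{\eps})+o(1)
\]
for an explicit excess $D_{\eps}\geq0$. This gives the lower bound, and it
reduces the upper bound to finding one family with vanishing excess. A first
integration by parts produces the first-order term, the excess, and a bulk
integral weighted by the curvature. A second one turns the bulk integral into
$L$. The second step degenerates at the well $a$, so we perform both on the
truncation of $u_{\eps}$ to $[\alpha_{-},b]$. The price is a multiple of
$\eps^{-1}|\{u_{\eps}<\alpha_{-}\}|$. Since $(\alpha_{-}-u_{\eps})^{+}$ has
zero trace, the Sobolev inequality shows that this is negligible compared with
the excess.

Several ingredients are borrowed. The first integration by parts is the
calibration form of the Modica--Mortola argument, and, apart from scaling and
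truncation, $D_{\eps}$ is the relative entropy that Fischer, Laux, and Simon
\cite{FLS} use for the Allen--Cahn flow. The principle that a small droplet
has much more perimeter than volume is classical and also underlies \cite{CC}.
Recovery sequences made from the exact profile \eqref{cauchy} are standard at
first order and are used at second order in \cite{CS}. Our contribution is the
second integration by parts combined with the truncation, which takes the
place of Sections 3 and 4 of \cite{FKL1}.

Section \ref{sec prelim} lists the hypotheses and some elementary facts about
the profiles. The expansion above is proved in Section \ref{sec expansion}.
Section \ref{sec compact} contains the standard compactness argument, and
Section \ref{sec limit} completes the proof of Theorem \ref{main}.

\section{Preliminaries}\label{sec prelim}

Our standing hypotheses on $W:\R\to[0,\infty)$ are
\begin{equation}
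W\in C^{2}(\R),\quad W^{-1}(\{0\})=\{a,b\},\quad W''(b)>0,\quad
\liminf_{|s|\to\infty}\frac{W(s)}{|s|}>0. \label{W}
\end{equation}
Besides \eqref{g bounds}, the data are required to satisfy
\begin{gather}
g_{\eps}\in H^{1}(\partial\Omega),\qquad
\eps\int_{\partial\Omega}|\nabla_{\tau}g_{\eps}|^{2}\dH\to0,
\label{g gradient}\\
\frac{1}{\eps}\int_{\partial\Omega}|g_{\eps}-g|\dH\to0, \label{g rate}
\end{gather}
where $\nabla_{\tau}$ is the tangential gradient. In particular,
$\alpha_{-}\leq g\leq b$ a.e. These hypotheses and those on $\Omega$ are in
force from now on, while \eqref{unique} is assumed only where stated. Limits
are taken as $\eps\to0^{+}$, possibly along a sequence. Constants $C$ depend
only on $\Omega$, $W$, and $\alpha_{-}$, and $|A|$ is the Lebesgue measure of
$A$.

Write $h:=W^{1/2}$. By \eqref{W} there is $\sigma>0$ such that
\begin{equation}
\sigma(b-r)\leq h(r)\leq\sigma^{-1}(b-r)\qquad\text{for }r\in[\alpha_{-},b].
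\label{sigma}
\end{equation}
Define $\phi$ on $[a,b]$, and $q$ and $\psi$ on $[\alpha_{-},b]$, by
\[
\phi(r):=2\int_{r}^{b}h(t)\,dt=\dW(b,r),\qquad
q(r):=\frac{\phi(r)}{h(r)},\qquad
\psi(r):=\int_{r}^{b}q(t)\,dt,
\]
with $q(b):=0$. From \eqref{sigma} we get
\begin{equation}
0\leq q(r)\leq\sigma^{-2}(b-r). \label{q}
\end{equation}
Thus $q$ is continuous, and $\phi$ and $\psi$ are nonnegative $C^{1}$
functions that vanish at $b$.

\begin{proposition}\label{profile}
The function $Z(\alpha,s):=z_{\alpha}(s)$ is of class $C^{1}$ on
$[\alpha_{-},b]\times[0,\infty)$, takes values in $[\alpha_{-},b]$, and
satisfies
\begin{equation}
b-Z(\alpha,s)+|\partial_{\alpha}Z(\alpha,s)|\leq Ce^{-\sigma s}. \label{decay}
\end{equation}
Furthermore,
\begin{equation}
L=\int_{\partial\Omega}\kappa\,\psi(g)\dH. \label{L psi}
\end{equation}
\end{proposition}

\begin{proof}
Since $h'(r)=W'(r)/(2h(r))\to-(W''(b)/2)^{1/2}$ as $r\to b^{-}$, the
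restriction of $h$ to $[\alpha_{-},b]$ extends to a function in
$C_{c}^{1}(\R)$. The flow of such a function is of class $C^{1}$
\cite[Section 2.4]{T}. As $h>0$ on $[\alpha_{-},b)$ and $h(b)=0$, we have
$z_{b}\equiv b$, while for $\alpha<b$ the solution $z_{\alpha}$ increases and
stays below $b$. By \eqref{sigma},
$(b-z_{\alpha})'\leq-\sigma(b-z_{\alpha})$, and so
$b-z_{\alpha}(s)\leq(b-\alpha)e^{-\sigma s}$. For $\alpha<b$, differentiating
$\int_{\alpha}^{Z(\alpha,s)}dr/h(r)=s$ in $\alpha$ gives
\[
0\leq\partial_{\alpha}Z(\alpha,s)=\frac{h(z_{\alpha}(s))}{h(\alpha)}
\leq\sigma^{-2}e^{-\sigma s}.
\]
The bound extends to $\alpha=b$ by continuity, which proves \eqref{decay}.

For $\alpha<b$, the substitution $r=z_{\alpha}(t)$ and Tonelli's theorem yield
\begin{align*}
\psi(\alpha)=\int_{0}^{\infty}\phi(z_{\alpha}(t))\,dt
&=\int_{0}^{\infty}\int_{t}^{\infty}2h(z_{\alpha}(s))z_{\alpha}'(s)\,ds\,dt\\
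&=\int_{0}^{\infty}2h(z_{\alpha}(s))z_{\alpha}'(s)\,s\,ds.
\end{align*}
For $\alpha=b$ all these quantities vanish. This proves \eqref{L psi}.
\end{proof}

Let $\nu$ be the inner unit normal to $\partial\Omega$, let
$\rho:=\dist(\cdot,\partial\Omega)$, and put
$\Omega_{t}:=\{x\in\Omega:\rho(x)<t\}$. Since $\partial\Omega$ is compact and
of class $C^{2}$, there is $\delta>0$ such that $\Phi(y,t):=y+t\nu(y)$ is a
$C^{1}$ diffeomorphism of $\partial\Omega\times[0,2\delta]$ onto
$\overline{\Omega_{2\delta}}$. Its inverse is $(\pi,\rho)$, where $\pi$ is the
nearest point projection onto $\partial\Omega$, and
$\rho\in C^{2}(\overline{\Omega_{2\delta}})$ with $\nabla\rho=\nu\circ\pi$;
see \cite[Section 14.6]{GT}. With the convention of \cite[Lemma 2.6]{FKL1},
the mean curvature is
\begin{equation}
\kappa(y):=\partial_{t}\det J_{\Phi}(y,t)\big|_{t=0}
=\dv_{\tau}\nu(y)=\Delta\rho(y). \label{kappa}
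\end{equation}
For instance, $\kappa=-(N-1)$ when $\Omega$ is the unit ball.

Fix a smooth function $\eta:[0,\infty)\to[0,1]$ that equals $1$ on
$[0,\delta]$ and has support in $[0,2\delta)$. Set $X:=\eta(\rho)\nabla\rho$
in $\overline{\Omega_{2\delta}}$ and $X:=0$ in the rest of $\Omega$. Then
$X\in C^{1}(\overline{\Omega};\R^{N})$ and $|X|\leq1$, while $X=\nu$ and
$\dv X=\kappa$ on $\partial\Omega$. For $w\in H^{1}(\Omega)$ and
$f\in C^{1}(\overline{\Omega})$, the divergence theorem reads
\begin{equation}
-\int_{\Omega}fX\cdot\nabla w\,dx
=\int_{\partial\Omega}f\tr w\dH+\int_{\Omega}w\dv(fX)\,dx. \label{parts}
\end{equation}

\section{An Expansion of the Energy}\label{sec expansion}

For $u\in H^{1}(\Omega)$ and a measurable set $A\subseteq\Omega$, let
\[
E_{\eps}(u;A):=\int_{A}\Bigl(\frac{1}{\eps^{2}}W(u)+|\nabla u|^{2}\Bigr)dx.
\]
With $G:=\{\alpha_{-}\leq u\leq b\}$, the \emph{excess} of $u$ is
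\begin{equation}
D_{\eps}(u):=E_{\eps}(u;\Omega)-\frac{2}{\eps}\int_{G}h(u)\,X\cdot\nabla u\,dx.
\label{D}
\end{equation}
Since $|\nabla u|\geq|X\cdot\nabla u|$, completing the square on $G$ gives
\begin{equation}
D_{\eps}(u)\geq E_{\eps}(u;\{u<\alpha_{-}\})
+\int_{G}\Bigl(\frac{h(u)}{\eps}-X\cdot\nabla u\Bigr)^{2}dx\geq0.
\label{coercive}
\end{equation}

\begin{theorem}\label{expansion}
If $\F_{\eps}(u_{\eps})<\infty$ and $u_{\eps}\to b$ in $L^{1}(\Omega)$, then
\begin{equation}
\F_{\eps}^{(2)}(u_{\eps})=L+D_{\eps}(u_{\eps})
+o(1)\bigl(1+D_{\eps}(u_{\eps})\bigr). \label{key}
\end{equation}
\end{theorem}

We first estimate the set on which a competitor drops below $\alpha_{-}$.

\begin{lemma}\label{droplet}
Let $u\in H^{1}(\Omega)$ with $\tr u\geq\alpha_{-}$, and let
$A:=\{u<\alpha_{-}\}$. Then
\[
\frac{|A|}{\eps}\leq C\bigl(\eps+|A|^{1/N}\bigr)E_{\eps}(u;A).
\]
\end{lemma}

\begin{proof}
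Let $\ell:=(\alpha_{-}-a)/2$, let $m>0$ be the minimum of $h$ on
$[\alpha_{-}-\ell,\alpha_{-}]$, and let
$S:=\{\alpha_{-}-\ell<u<\alpha_{-}\}\subseteq A$. On $S$ the integrand of
$E_{\eps}$ is at least $m^{2}/\eps^{2}$ and at least $2m|\nabla u|/\eps$.
Hence
\[
|S|\leq\frac{\eps^{2}}{m^{2}}E_{\eps}(u;A),\qquad
\int_{S}|\nabla u|\,dx\leq\frac{\eps}{2m}E_{\eps}(u;A).
\]
The function $w:=\min\{(\alpha_{-}-u)^{+},\ell\}$ belongs to
$H_{0}^{1}(\Omega)$, equals $\ell$ on $A\setminus S$, and has gradient
$-\chi_{S}\nabla u$. The Sobolev inequality
$\|w\|_{L^{N/(N-1)}}\leq C\|\nabla w\|_{L^{1}}$ therefore gives
\[
\ell\,|A\setminus S|^{1-1/N}\leq C\int_{S}|\nabla u|\,dx
\leq C\eps E_{\eps}(u;A).
\]
Thus $|A\setminus S|\leq C\eps|A|^{1/N}E_{\eps}(u;A)$, and it remains to add
the bound for $|S|$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{expansion}]
Write $D_{\eps}:=D_{\eps}(u_{\eps})$, which is finite, and set
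\begin{gather*}
A_{\eps}:=\{u_{\eps}<\alpha_{-}\},\qquad
G_{\eps}:=\{\alpha_{-}\leq u_{\eps}\leq b\},\\
v_{\eps}:=\min\{\max\{u_{\eps},\alpha_{-}\},b\}.
\end{gather*}
Then $\nabla v_{\eps}=\chi_{G_{\eps}}\nabla u_{\eps}$ a.e., and
$\tr v_{\eps}=g_{\eps}$ by \eqref{g bounds}. Since $u_{\eps}\to b$ in
$L^{1}(\Omega)$ and the $v_{\eps}$ are uniformly bounded, we have
$v_{\eps}\to b$ in $L^{2}(\Omega)$. Together with Chebyshev's inequality and
\eqref{q}, this shows that
\begin{equation}
|A_{\eps}|\to0,\qquad\|q(v_{\eps})\|_{L^{2}(\Omega)}\to0,\qquad
\|\psi(v_{\eps})\|_{L^{1}(\Omega)}\to0. \label{small}
\end{equation}

\textbf{Step 1: First integration by parts.} By the chain rule,
$\nabla(\phi\circ v_{\eps})=-2\chi_{G_{\eps}}h(u_{\eps})\nabla u_{\eps}$. Hence
\eqref{D}, and \eqref{parts} with $f=1$ and $w=\phi\circ v_{\eps}$, give
\[
E_{\eps}(u_{\eps};\Omega)=D_{\eps}
+\frac{1}{\eps}\int_{\partial\Omega}\phi(g_{\eps})\dH
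+\frac{1}{\eps}\int_{\Omega}\phi(v_{\eps})\dv X\,dx.
\]
As $\phi=\dW(b,\cdot)$ is Lipschitz, \eqref{F2} and \eqref{g rate} imply
\begin{equation}
\F_{\eps}^{(2)}(u_{\eps})=D_{\eps}
+\frac{1}{\eps}\int_{\Omega}\phi(v_{\eps})\dv X\,dx+o(1). \label{step1}
\end{equation}

\textbf{Step 2: Second integration by parts.} Almost everywhere in $\Omega$,
\begin{equation}
\frac{1}{\eps}\phi(v_{\eps})=-X\cdot\nabla(\psi\circ v_{\eps})+r_{\eps},
\label{pointwise}
\end{equation}
where
\[
r_{\eps}:=q(v_{\eps})\Bigl(\frac{h(u_{\eps})}{\eps}
-X\cdot\nabla u_{\eps}\Bigr)\chi_{G_{\eps}}
+\frac{\phi(\alpha_{-})}{\eps}\chi_{A_{\eps}}.
\]
Indeed, on $G_{\eps}$ this follows from $\phi=qh$ and $\psi'=-q$. On
$A_{\eps}$ both sides equal $\phi(\alpha_{-})/\eps$, and on $\{u_{\eps}>b\}$
both vanish. By the Cauchy--Schwarz inequality, Lemma \ref{droplet},
\eqref{coercive}, and \eqref{small},
\[
\|r_{\eps}\|_{L^{1}}\leq\|q(v_{\eps})\|_{L^{2}}D_{\eps}^{1/2}
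+C\bigl(\eps+|A_{\eps}|^{1/N}\bigr)D_{\eps}=o(1)(1+D_{\eps}).
\]
Multiply \eqref{pointwise} by a fixed $f\in C^{1}(\overline{\Omega})$ and use
\eqref{parts} with $w=\psi\circ v_{\eps}$ to get
\[
\frac{1}{\eps}\int_{\Omega}f\phi(v_{\eps})\,dx
=\int_{\partial\Omega}f\psi(g_{\eps})\dH
+\int_{\Omega}\bigl(\psi(v_{\eps})\dv(fX)+fr_{\eps}\bigr)dx.
\]
In view of \eqref{g rate}, \eqref{small}, and the bound on $r_{\eps}$, it
follows that
\begin{equation}
\Lambda_{\eps}(f):=\frac{1}{1+D_{\eps}}
\Bigl(\frac{1}{\eps}\int_{\Omega}f\phi(v_{\eps})\,dx
-\int_{\partial\Omega}f\psi(g)\dH\Bigr)\to0. \label{Lambda}
\end{equation}

Because $\phi$ and $\psi$ are nonnegative, the linear functional
$\Lambda_{\eps}$ on $C(\overline{\Omega})$ has norm at most
$\Lambda_{\eps}(1)+2\int_{\partial\Omega}\psi(g)\dH$, which stays bounded by
\eqref{Lambda} with $f=1$. By density, \eqref{Lambda} then holds for every
$f\in C(\overline{\Omega})$. Choose $f=\dv X$, which equals $\kappa$ on
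$\partial\Omega$. By \eqref{L psi}, the second term on the right of
\eqref{step1} is $L+o(1)(1+D_{\eps})$, and \eqref{key} follows.
\end{proof}

\section{Sequences with Bounded Energy}\label{sec compact}

The next statement belongs to the first-order theory \cite{M,FT,ORS}. We
include the usual proof so that it is available under our hypotheses. It uses
the following facts about $BV$ functions on bounded Lipschitz sets, for which
see \cite[Chapter 3]{AFP}. Bounded sets of $BV$ are precompact in $L^{1}$, and
the total variation is lower semicontinuous under $L^{1}$ convergence. If $B$
is an open ball containing $\overline{\Omega}$, and $\tilde{w}$ equals
$w\in BV(\Omega)$ in $\Omega$ and
$w^{\ast}\in W^{1,1}(B\setminus\overline{\Omega})$ outside, then
\begin{equation}
|D\tilde{w}|(B)=|Dw|(\Omega)+\int_{\partial\Omega}|\tr w-\tr w^{\ast}|\dH
+\int_{B\setminus\overline{\Omega}}|\nabla w^{\ast}|\,dx. \label{glue}
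\end{equation}
We also use Gagliardo's theorem \cite{Ga} that every function in
$L^{1}(\partial\Omega)$ is the trace of some such $w^{\ast}$.

\begin{theorem}[Compactness]\label{compactness}
Assume \eqref{unique}. If $\eps_{n}\to0^{+}$ and
$\F_{\eps_{n}}^{(2)}(u_{n})\leq M<\infty$ for all $n$, then $u_{n}\to b$ in
$L^{1}(\Omega)$.
\end{theorem}

\begin{proof}
The hypothesis passes to subsequences, so it is enough to find one subsequence
that converges to $b$. By \eqref{F2},
\begin{equation}
\int_{\Omega}2h(u_{n})|\nabla u_{n}|\,dx
\leq\frac{1}{\eps_{n}}F_{\eps_{n}}(u_{n})\leq\F^{(1)}(b)+M\eps_{n}.
\label{first order}
\end{equation}
In particular, $\int_{\Omega}W(u_{n})\,dx\to0$. By \eqref{W}, for each
$\lambda>0$ there is $C_{\lambda}$ such that
$\dist(s,\{a,b\})\leq\lambda+C_{\lambda}W(s)$ for all $s\in\R$. Hence
\begin{equation}
\dist(u_{n},\{a,b\})\to0\quad\text{in }L^{1}(\Omega). \label{wells}
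\end{equation}

Let $\bar{u}_{n}:=\min\{\max\{u_{n},a\},b\}$ and $w_{n}:=\phi(\bar{u}_{n})$.
Since $|\nabla w_{n}|\leq2h(u_{n})|\nabla u_{n}|$, the sequence $w_{n}$ is
bounded in $BV(\Omega)$, and a subsequence converges in $L^{1}$ and a.e.\ to
some $w\in BV(\Omega)$. The map $\phi:[a,b]\to[0,C_{W}]$ is a homeomorphism,
so $\bar{u}_{n}\to u:=\phi^{-1}(w)$ in $L^{1}(\Omega)$. By \eqref{wells}, also
$u_{n}\to u$, and $u\in\{a,b\}$ a.e. Thus $w=C_{W}\chi_{\{u=a\}}$ and
$u\in BV(\Omega;\{a,b\})$.

Extend $w_{n}$ and $w$ to $B$ by one function $w^{\ast}$ with trace $\phi(g)$
on $\partial\Omega$. Lower semicontinuity in $B$ and \eqref{glue} give
\begin{align*}
\F^{(1)}(u)&=|Dw|(\Omega)+\int_{\partial\Omega}|\tr w-\phi(g)|\dH\\
&\leq\liminf_{n\to\infty}\Bigl(\int_{\Omega}|\nabla w_{n}|\,dx
+\int_{\partial\Omega}|\phi(g_{\eps_{n}})-\phi(g)|\dH\Bigr).
\end{align*}
The right-hand side is at most $\F^{(1)}(b)$ by \eqref{first order} and
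\eqref{g rate}. Now \eqref{unique} forces $u=b$.
\end{proof}

\section{The Second-Order $\Gamma$-Limit}\label{sec limit}

We now read off both inequalities from Theorem \ref{expansion}.

\begin{theorem}[$\Gamma$-Limsup]\label{limsup}
There are functions $u_{\eps}$ satisfying \eqref{dirichlet} such that
$u_{\eps}\to b$ in $L^{1}(\Omega)$ and $\F_{\eps}^{(2)}(u_{\eps})\to L$.
\end{theorem}

\begin{proof}
In $\Omega_{2\delta}$ define
\[
\zeta_{\eps}:=Z\bigl(g_{\eps}\circ\pi,\rho/\eps\bigr),\qquad
u_{\eps}:=b-\eta(\rho)(b-\zeta_{\eps}),
\]
and let $u_{\eps}:=b$ in the rest of $\Omega$. Since $\Phi$ is a $C^{1}$
diffeomorphism, $g_{\eps}\circ\pi\in H^{1}(\Omega_{2\delta})$ and
$|\nabla(g_{\eps}\circ\pi)|\leq C|\nabla_{\tau}g_{\eps}|\circ\pi$. By
Proposition \ref{profile} and the chain rule, $u_{\eps}$ satisfies
\eqref{dirichlet}, takes values in $[\alpha_{-},b]$, and tends to $b$ in
$L^{1}(\Omega)$. Moreover, by \eqref{cauchy} and \eqref{decay},
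\[
\nabla\zeta_{\eps}=\frac{h(\zeta_{\eps})}{\eps}\nabla\rho+T_{\eps},
\qquad\text{where}\quad
|T_{\eps}|\leq Ce^{-\sigma\rho/\eps}\,|\nabla_{\tau}g_{\eps}|\circ\pi.
\]

In \eqref{D} we now have $G=\Omega$, so $D_{\eps}(u_{\eps})$ is the integral
over $\Omega$ of
\[
e_{\eps}:=\frac{h(u_{\eps})^{2}}{\eps^{2}}+|\nabla u_{\eps}|^{2}
-\frac{2}{\eps}h(u_{\eps})\,X\cdot\nabla u_{\eps}.
\]
In $\Omega_{\delta}$ we have $u_{\eps}=\zeta_{\eps}$ and $X=\nabla\rho$, and
hence $e_{\eps}=|T_{\eps}|^{2}$. In $\Omega_{2\delta}\setminus\Omega_{\delta}$
we have $0\leq b-u_{\eps}\leq b-\zeta_{\eps}\leq Ce^{-\sigma\delta/\eps}$, and
hence, by \eqref{sigma},
\[
e_{\eps}\leq\Bigl(\frac{h(u_{\eps})}{\eps}+|\nabla u_{\eps}|\Bigr)^{2}
\leq C\eps^{-2}e^{-2\sigma\delta/\eps}+2|T_{\eps}|^{2}.
\]
Elsewhere $e_{\eps}=0$. We integrate $|T_{\eps}|^{2}$ in the coordinates
$x=\Phi(y,t)$ and use
$\int_{0}^{\infty}e^{-2\sigma t/\eps}\,dt=\eps/(2\sigma)$ to obtain
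\[
0\leq D_{\eps}(u_{\eps})\leq C\eps^{-2}e^{-2\sigma\delta/\eps}
+C\eps\int_{\partial\Omega}|\nabla_{\tau}g_{\eps}|^{2}\dH.
\]
This tends to zero by \eqref{g gradient}, and \eqref{key} gives the claim.
\end{proof}

\begin{theorem}[$\Gamma$-Liminf]\label{liminf}
Assume \eqref{unique}. For all sequences $\eps_{n}\to0^{+}$ and
$u_{n}\in L^{1}(\Omega)$,
\[
\liminf_{n\to\infty}\F_{\eps_{n}}^{(2)}(u_{n})\geq L.
\]
If $u_{n}\to u$ in $L^{1}(\Omega)$ with $u\neq b$, the left-hand side is
$\infty$.
\end{theorem}

\begin{proof}
Suppose that the lower limit is not $\infty$, and pass to a subsequence along
which it is a limit and $\F_{\eps_{n}}^{(2)}(u_{n})$ is bounded above. By
Theorem \ref{compactness}, this subsequence converges to $b$, which proves the
second assertion. By Theorem \ref{expansion}, there are $\theta_{n}\to0$ such
that
\[
\F_{\eps_{n}}^{(2)}(u_{n})=L+\theta_{n}+(1+\theta_{n})D_{\eps_{n}}(u_{n}).
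\]
The last term is nonnegative for large $n$ by \eqref{coercive}, and the first
assertion follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Theorem \ref{liminf} is the $\Gamma$-liminf inequality at every
$u\in L^{1}(\Omega)$. Theorem \ref{limsup} provides a recovery sequence at
$b$, and at $u\neq b$ the $\Gamma$-limsup inequality is trivial. If $u_{\eps}$
minimizes \eqref{F} in the class \eqref{dirichlet}, then it minimizes
$\F_{\eps}^{(2)}$, so $\limsup\F_{\eps}^{(2)}(u_{\eps})\leq L$ by Theorem
\ref{limsup}. By Theorem \ref{liminf}, $\F_{\eps}^{(2)}(u_{\eps})\to L$, which
in view of \eqref{F2} is \eqref{minima}.
\end{proof}

\end{document}
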